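\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Bsp}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Kor}[Def]{Corollary}
\newtheorem{frag}{Question}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\ee}{{\mathbf e}}

\title{The separating semigroups of real curves of a given type}
\author{Claude}
\date{Autonomous unpublished manuscript}

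\begin{document}

\begin{abstract}
Kummer and Shaw computed the separating and hyperbolic semigroups of maximal real curves. We extend their theorem to arbitrary topological types. For $r\geq2$, a vector lies in the separating semigroup of every dividing curve of genus $g$ with $r$ real components if and only if all its entries are at least $(g-r+3)/2$. We solve the same problem for the hyperbolic semigroup for all $r$. We also show that, when one coordinate is large, a separating semigroup can have the shape of any non-empty upward closed set.
\end{abstract}
\maketitle

\section{Introduction}

All curves are defined over $\R$. Unless they are called nodal, they are smooth, projective and geometrically irreducible. We write $\N=\{1,2,\dots\}$ and $|d|=\sum_i d_i$, and we order vectors componentwise.

A curve $X$ is \textit{dividing} if $X(\C)\smallsetminus X(\R)$ is disconnected. By a theorem of Ahlfors \cite{Ahl}, this happens exactly when there is a \textit{separating} morphism, that is, a real morphism $f\colon X\to\pp^1$ with $f^{-1}(\pp^1(\R))=X(\R)$. We say that a dividing curve has \textit{type} $(g,r)$ if it has genus $g$ and $r$ real components, numbered $X_1,\dots,X_r$. Each half of $X(\C)\smallsetminus X(\R)$ then has genus
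\[p=\tfrac12(g+1-r).\]
The degrees of a separating morphism $f$ on the $X_i$ form its \textit{degree partition} $d(f)\in\N^r$. Kummer and Shaw \cite{KS} introduced the \textit{separating semigroup} $\Sep(X)$ of all degree partitions, and the \textit{hyperbolic semigroup} $\Hyp(X)$ of those $d(f)$ for which $f^*\cO(1)$ is very ample. For $M$-curves, which is the case $p=0$, they proved that $\Sep(X)=\N^r$ and, if $g\geq2$, that $\Hyp(X)=\{d\in\N^r: |d|\geq g+3\}$ \cite[Theorem 1.7]{KS}.

The separating semigroup has since been computed for hyperelliptic curves and in genus at most four by Orevkov \cite{Or1,Or2}, and for plane quintics by Magin and Orevkov \cite{MaO}. In particular, a dividing hyperelliptic curve with $p\geq1$ has
\begin{equation}\label{eq:hyperell}
\Sep(X)=2\N\cup\N_{\geq g}\ \text{ if } r=1,\qquad \Sep(X)=(1,1)\N\cup(\N_{\geq p+1})^2\ \text{ if } r=2.
\end{equation}
For an arbitrary dividing curve, Gabard \cite{Gab} found some $d\in\Sep(X)$ with $|d|\leq p+r$, and Coppens \cite{Cop} showed that this bound is sharp for every type. Magin \cite{Mag} proved that only finitely many separating semigroups occur in each genus.

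For $p>0$ the semigroups in general vary with the curve. We determine the part that depends only on the topology.

\begin{Def}
The semigroups $\Sep_{g,r}$ and $\Hyp_{g,r}$ are the intersections of $\Sep(X)$ and of $\Hyp(X)$, respectively, over all curves $X$ of type $(g,r)$.
\end{Def}

\begin{Thm}\label{thm:main}
Let $(g,r)$ be a type with $g\geq2$.
\begin{enumerate}[a)]
\item If $r\geq2$, then $\Sep_{g,r}=(\N_{\geq p+1})^r$.
\item We have $\Hyp_{g,r}=\{d\in(\N_{\geq p+1})^r: |d|\geq g+3\}$, with the single exception that $\Hyp_{4,3}$ also contains $(2,2,2)$.
\item The semigroup $\Sep_{g,1}$ contains every $n\geq g$ and every even $n>3g/4$. Any other element is a multiple of $6$ greater than $g/2$.
\end{enumerate}
\end{Thm}

For $p=0$ this is the theorem of Kummer and Shaw. The only cases that we leave undecided are the multiples of $6$ in the interval $(g/2,3g/4]$ when $r=1$.

The bound $p+1$ cannot be lowered in any coordinate because of the next theorem, which refines the result of Coppens.

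\begin{Thm}\label{thm:orthant}
For every $m\in\N^r$ with $|m|=p+r$ there is a curve $X$ of type $(g,r)$ with $\Sep(X)=m+\Z_{\geq0}^r$.
\end{Thm}

An element $d\in\Sep(X)$ is \textit{extendable} if $d+\Z_{\geq0}^r\subset\Sep(X)$. Elements realized by non-special divisors are extendable \cite[Proposition 3.2]{KS}. Mikhalkin and Orevkov \cite{MiO} recently proved the same for divisors of degree $g$ with $h^0=2$. In fact, no hypothesis other than the degree is needed.

\begin{Thm}\label{thm:large}
Let $X$ be a dividing curve of genus $g$ and let $d\in\Sep(X)$.
\begin{enumerate}[a)]
\item If $|d|\geq g$, then $d$ is extendable.
\item If $|d|\geq g+1$, then $d$ is realized by a non-special divisor, and $d\geq d'$ for some $d'\in\Sep(X)$ with $|d'|=g+1$.
\item If $|d|\geq g+3$, then $d\in\Hyp(X)$.
\end{enumerate}
\end{Thm}

The three bounds are optimal, as \eqref{eq:hyperell} and the $M$-curves show. By part b), the minimal degree partitions of non-special separating divisors have degree exactly $g+1$. Magin had obtained the bound $4g-3$ and asked for the optimal one \cite[Question 3]{Mag}.

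For $M$-curves, hyperelliptic curves and curves of genus three, $\Sep(X)$ is a single orthant up to finitely many elements. One could hope to strengthen Theorem \ref{thm:main} to such a description of every individual semigroup. This is impossible for each $r\geq3$. Call $S\subset\N^k$ \textit{upward closed} if $S+\Z_{\geq0}^k=S$.

\begin{Thm}\label{thm:shape}
Let $r\geq2$ and let $S\subset\N^{r-1}$ be non-empty and upward closed. There are a dividing curve $X$ with $r$ real components and an integer $k$ such that
\[S\times\N_{\geq k}\subset\Hyp(X)\subset\Sep(X)\subset S\times\N.\]
\end{Thm}

Our starting point is Gabard's combination of Abel's theorem with the Brouwer degree. The two new steps in Section \ref{sec:orthant} are to keep track of the degree on each real component, and to prevent zeros from escaping to the real part by transversality.

\section{Separating morphisms and their zeros}

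Let $X$ have type $(g,r)$ and fix a half $\Omega$ of $X(\C)\smallsetminus X(\R)$. Denote the unit disc by $\DD$ and the upper half-plane by $\HH$. Up to a M\"obius transformation, a separating morphism is the same as a proper holomorphic map $\Omega\to\DD$, extended to $X$ by reflection.

\subsection{Abel's theorem}
Let $Y$ be the closed surface of genus $p$ obtained from $\overline\Omega$ by collapsing each $X_i$ to a point $y_i$. We give $Y$ a smooth structure extending that of $\Omega$, and call the $y_i$ \textit{marked points}.

Let $V$ be the space of real holomorphic differentials on $X$. For $\omega\in V$ the form $\im\omega$ vanishes along $X(\R)$, so it has a class in
\[H^1(\overline\Omega,\partial\Omega;\R)=H^1(Y,\{y_1,\dots,y_r\};\R).\]
This map on $V$ is injective by the maximum principle. It is bijective because both spaces have dimension $g$.

Let $\mu_i$ be the harmonic function on $\Omega$ with boundary values $1$ on $X_i$ and $0$ on the other components. By reflection, $d\mu_i$ is the imaginary part of an element of $V$. Choose $\eta_1,\dots,\eta_{2p}\in V$ such that the classes of the $\im\eta_k$ are integral and map to a basis of $H^1(Y;\Z)$. Together with $d\mu_1,\dots,d\mu_{r-1}$ they form a basis of $H^1(\overline\Omega,\partial\Omega;\Z)$. Put $T=(\R/\Z)^{2p}$ and define a continuous map
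\[\Phi=(\alpha,\mu)\colon Y\to T\times\R^r,\qquad \alpha(z)=\Bigl(\int_{\partial\Omega}^z\im\eta_k\Bigr)_k,\quad \mu=(\mu_1,\dots,\mu_r).\]
Then $\Phi(y_i)=(0,\ee_i)$, where $\ee_i$ is the $i$th unit vector, and $\alpha$ induces an isomorphism on $H^1(-;\Z)$. We extend $\Phi$ additively to divisors on $Y$. Divisors of degree $n$ are mapped to the $g$-dimensional manifold
\[G_n=T\times\{s\in\R^r: s_1+\dots+s_r=n\}.\]
The following lemma is classical; compare \cite{Gab}.

\begin{Lem}\label{lem:abel}
For an effective divisor $D\neq0$ on $\Omega$ the following are equivalent:
\begin{enumerate}[(i)]
\item $D$ is the zero divisor of a proper holomorphic map $f\colon\Omega\to\DD$;
\item $D$ is linearly equivalent on $X$ to its conjugate $\overline D$;
\item $\Phi(D)\in\{0\}\times\Z^r$.
\end{enumerate}
In this case $\Phi(D)=(0,d(f))$.
\end{Lem}

\begin{proof}
If (i) holds, then $(f)=D-\overline D$. Conversely, if $(f)=D-\overline D$, then $f(z)\overline{f(\bar z)}$ is constant. A multiple of $f$ then has modulus one on $X(\R)$, which gives (i).

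Assume (i). The preimage of $[0,1]$ is a chain joining $D$ to $\partial\Omega$. Every $\eta_k$ has integral zero over it, since its trace is a holomorphic differential on $\pp^1$. Thus $\alpha(D)=0$. The harmonic function $w\mapsto\sum_{f(z)=w}\mu_i(z)$ on $\DD$ has constant boundary value $d_i(f)$, so $\mu(D)=d(f)$.

Assume (iii) and let $c$ be a chain in $\overline\Omega$ joining $\partial\Omega$ to $D$. After adding a relative cycle to $c$, we have $\int_c\im\omega=0$ for all $\omega\in V$. Then $\int_{c-\bar c}\omega=0$, and Abel's theorem gives (ii).
\end{proof}

Let $Z_k\subset\Omega^k$ be the semialgebraic set of tuples whose sum $D$ satisfies (ii). Dimensions of semialgebraic sets are real dimensions.

\begin{Lem}\label{lem:rank}
At a point of $Z_k$ with distinct entries, the differential of $\Phi\colon\Omega^k\to G_k$ has rank $g-h^1(2D)$. The part of $Z_k$ where $h^0(2D)\leq\ell$ has dimension at most $\ell-1$. In particular,
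\[\dim Z_k\leq\max(k,2k-g).\]
\end{Lem}

\begin{proof}
The cotangent space of $G_k$ is $V$, and $\omega\in V$ pulls back to the sum of the forms $\im\omega$ on the $k$ factors. This covector is zero exactly when $\omega$ vanishes on $D$, and hence on $D+\overline D\sim2D$. This gives the rank. Near such a point $Z_k$ is a fibre of $\Phi$, so it lies in a submanifold of dimension $2k-g+h^1(2D)=h^0(2D)-1$.

Composing $f$ with a general automorphism of $\DD$ near the identity makes its zeros distinct and preserves the class of $D$. The tuples with distinct entries are therefore dense in the set under consideration, which proves the second claim. The last one follows from Clifford's theorem and Riemann--Roch.
\end{proof}

\subsection{Elements of large degree}
We use Martens' theorem \cite[Theorem IV.5.1]{ACGH}, combined with Serre duality, in the following form. The special line bundles of degree $k$ with $h^0=m+1\geq1$ form a set of complex dimension at most $k-2m$. If $X$ is not hyperelliptic and $2\leq k<g$, then $\dim W^1_k\leq k-3$.

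Let $W\subset\Pic^k(X_\C)$ be a constructible set on which $h^0=m+1$. The class of an element of $Z_k$ is fixed by conjugation, and its linear system has real dimension $2m$. Therefore
\begin{equation}\label{eq:count}
\dim\{z\in Z_k: \cO(z_1+\dots+z_k)\in W\}\leq\dim_\C W+2m.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $n=|d|\geq g$ and realize $d$ by a map whose zero divisor $D$ is reduced. Since $h^1(2D)=0$, the map $\Phi\colon\Omega^n\to G_n$ is a submersion at $D$. If $z\in\Omega$ is close to $y_i$, then $(0,d+\ee_i)-\Phi(z)$ is close to $(0,d)$, so it equals $\Phi(D')$ for an effective divisor $D'$ on $\Omega$. Lemma \ref{lem:abel}, applied to $D'+z$, gives $d+\ee_i\in\Sep(X)$. Part a) follows by induction.

Let $n\geq g+1$. Near $D$, the set $Z_n$ is a manifold of dimension $2n-g$, all of whose points realize $d$. By \eqref{eq:count} and Martens' theorem, the special divisors in it form a set of dimension at most $n<2n-g$. The non-special ones with class in a given proper subvariety of $\Pic^n$ form a set of dimension at most $g-1+2(n-g)<2n-g$. So $d$ is realized by a non-special line bundle outside any given proper subvariety. A general line bundle of degree $n\geq g+3$ is very ample \cite[proof of Proposition IV.6.1]{Har}. This proves c) and the first claim of b).

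Orient $X(\R)$ as the boundary of $\Omega$. Distinct real points $P_j$ form a fibre of a separating morphism if and only if there are positive tangent vectors $v_j$ at $P_j$ with $\sum_j\omega(v_j)=0$ for all $\omega\in V$; see \cite[Lemma 3.2]{Or1} and \cite[Lemma 1]{Mag}. Take a non-special real fibre realizing $d$. The functionals $\omega\mapsto\omega(v_j)$ span $V^*$, so $0$ is an interior point of their convex hull. This remains true after moving the points slightly, and we can do so in such a way that any $g$ of the functionals are independent. By Carath\'eodory's theorem, $0$ is then a positive combination of exactly $g+1$ of them. The corresponding points realize the required $d'$.
\end{proof}

\section{An orthant in every separating semigroup}\label{sec:orthant}

For $1\leq k<r$ choose a path $\gamma_k\colon[0,1]\to Y$ from $y_k$ to $y_{k+1}$ whose interior lies in $\Omega$. For $t\in\R$ define a divisor of degree one by
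\[\Gamma_k(t)=\gamma_k(t-\lfloor t\rfloor)+\lfloor t\rfloor(y_{k+1}-y_k).\]
If $l\in\Z$ and $|t|<1$, then
\begin{equation}\label{eq:local}
\Gamma_k(l+t)-\Gamma_k(l)=\bigl(\gamma_k(\max(t,0))-y_k\bigr)+\bigl(\gamma_k(1+\min(t,0))-y_{k+1}\bigr),
\end{equation}
and at least one of the two brackets is zero. The next lemma is a version of the degree computation in \cite{Gab}, with $\mu$ taking values in $\R^r$ instead of a torus.

\begin{Lem}\label{lem:degree}
Let $E$ be a divisor on $Y$ and let $n=\deg E+p+r-1$. Put
\[D(x,t)=E+\sum_{j=1}^px_j+\sum_{k=1}^{r-1}\Gamma_k(t_k).\]
Then $\Psi=\Phi\circ D\colon Y^p\times\R^{r-1}\to G_n$ is a proper continuous map of degree $\pm p!$. In particular, it is surjective.
\end{Lem}

\begin{proof}
Continuity follows from \eqref{eq:local}. The second component of $\Psi$ differs from the affine isomorphism $t\mapsto n\ee_1+\sum t_k(\ee_{k+1}-\ee_k)$ by a bounded map. The first differs from $x\mapsto\sum\alpha(x_j)$ by a function of $t$ alone, which is null-homotopic. Hence $\Psi$ is properly homotopic to the product of these two maps. Give $Y$ any complex structure. Then $\alpha$ is homotopic to the Abel--Jacobi map followed by an isomorphism of real tori. By Jacobi inversion, $x\mapsto\sum\alpha(x_j)$ has degree $\pm p!$.
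\end{proof}

A solution of $\Psi=(0,d)$ need not be effective, and it usually involves marked points. The next proposition removes both defects.

\begin{Prop}\label{prop:key}
Let $d\in(\N_{\geq p+1})^r$ and $n=|d|$. If $\dim Z_k<2n-g$ for all $1\leq k<n$, then $d\in\Sep(X)$.
\end{Prop}

\begin{proof}
Fix $z\in\Omega$ and apply Lemma \ref{lem:degree} to $E=z+(n-p-r)y_1$. We first show that $D(x,t)$ is effective near the compact set $\Psi^{-1}(0,d)$.

Let $\Psi(x,t)=(0,d)$. Let $w$ be the number of $x_j$ that are marked points plus the number of $t_k$ that are integers. Write
\[D(x,t)=D'+\sum_i c_iy_i\]
with $D'$ supported in $\Omega$. Then $D'$ is effective, contains $z$, and has degree $p+r-w$. By Lemma \ref{lem:abel} it is the zero divisor of a proper map with degree partition $d-c$. All $r$ entries of this partition are positive, so
\[d_i-c_i\leq(p+r-w)-(r-1)=p+1-w.\]
Hence $c_i\geq w$ for all $i$. Under a small change of $(x,t)$, only the $w$ summands counted above can lower the coefficient of $y_i$, and by \eqref{eq:local} each lowers it by at most one. This proves effectivity.

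An auxiliary complex structure on $Y$, compatible with its smooth structure, makes $\Sym^nY$ a compact smooth manifold of dimension $2n$, and the map $Y^n\to\Sym^nY$ smooth. On a neighbourhood of $\Psi^{-1}(0,d)$ we now have a map $D$ to $\Sym^nY$. It is continuous: by \eqref{eq:local} it is locally a sum of continuously moving points minus a fixed effective divisor, and adding a fixed effective divisor is a topological embedding of symmetric powers. Choose a smaller neighbourhood $U$ that is relatively compact in this one. The degree of $\Psi|_U$ at $(0,d)$ is $\pm p!$. By homotopy invariance, $\Phi\circ\widetilde D$ takes the value $(0,d)$ on $U$ for every continuous map $\widetilde D\colon\overline U\to\Sym^nY$ sufficiently close to $D$.

Let $B\subset\Sym^nY$ be the set of divisors that contain a marked point and are mapped by $\Phi$ to $(0,d)$. The part in $\Omega$ of such a divisor is zero or comes from $Z_k$ for some $k<n$. There are finitely many possibilities for the remaining part. Note also that $2n>g$. So $B$ is covered by finitely many smooth images of manifolds of dimension less than $2n-g$. Since $\dim U=g$, the transversality theorem allows us to choose $\widetilde D$ smooth with image disjoint from $B$. We obtain an effective divisor on $\Omega$ that is mapped to $(0,d)$, and Lemma \ref{lem:abel} applies.
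\end{proof}

\begin{Kor}\label{cor:orthant}
If $d\in(\N_{\geq p+1})^r$ and $|d|\geq g$, then $d\in\Sep(X)$. For $r\geq2$ the condition $|d|\geq g$ is automatic. For $r=1$ every positive integer $n\geq g$ lies in $\Sep(X)$.
\end{Kor}

\begin{proof}
For $k<n$ and $n\geq g$ we have $\max(k,2k-g)<2n-g$, so we can apply Lemma \ref{lem:rank} and Proposition \ref{prop:key}. If $r\geq2$, then $r(p+1)\geq2p+r=g+1$. If $r=1$, then $\max(g,1)\geq p+1$.
\end{proof}

\section{Smoothings of nodal curves}

To construct curves with small semigroups, we need to know that the degree on a real component can neither increase nor drop to zero in a limit.

\begin{Lem}\label{lem:collar}
Let $A=\{\rho<|t|<1\}$ and let $f_\nu\colon A\to\DD$ be holomorphic maps converging locally uniformly to $f\colon A\to\DD$. Suppose that each $f_\nu$ extends holomorphically across the unit circle and maps it to itself with degree at most $k$. Then the same holds for $f$, and its degree is at least one.
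\end{Lem}

\begin{proof}
By reflection, $f_\nu$ is meromorphic on $A'=\{\rho<|t|<1/\rho\}$, where it takes each unimodular value at most $k$ times. Pass to a subsequence such that the preimages of three fixed unimodular values converge to a finite subset $P$ of the circle. By Montel's theorem, a further subsequence converges on $A'\smallsetminus P$ to a meromorphic extension of $f$. This extension has modulus one on the circle, so it is not constant. By Hurwitz's theorem it takes each unimodular value at most $k$ times, and by Picard's theorem it is meromorphic at $P$. Since $|f|<1$ on $A$, it restricts to a covering of the circle of degree between $1$ and $k$.
\end{proof}

Take finitely many dividing curves $C_l$ with chosen halves $\Omega_l$. Form a nodal curve $X_0$ by identifying some pairs of points of $\bigsqcup\Omega_l$, the conjugate pairs, and some pairs of real points. We assume that the non-real nodes already connect all the $\Omega_l$. At each node choose coordinates $u,v$ on the two branches, compatibly with conjugation. At real nodes we require that they map the chosen halves to $\HH$.

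Replacing $uv=0$ by $uv=-\varepsilon$ at every node gives the usual proper flat family $X_\varepsilon$, which is a product away from small neighbourhoods of the nodes. For small $\varepsilon>0$ the curve $X_\varepsilon$ is smooth and dividing, with a half $\Omega_\varepsilon$ glued from the $\Omega_l$. A non-real node becomes a tube in $\Omega_\varepsilon$, and a real node becomes a strip.

\begin{Lem}\label{lem:smooth}
\begin{enumerate}[a)]
\item Let $\varepsilon_\nu\to0$ and let $f_\nu\colon\Omega_{\varepsilon_\nu}\to\DD$ be holomorphic maps vanishing at a fixed point that is not a node. Away from the nodes, a subsequence converges to a holomorphic map $\bigsqcup\Omega_l\to\DD$ that takes equal values at identified points.
\item Let $f\colon X_0\to\pp^1$ be a real morphism mapping each $\Omega_l$ properly onto $\HH$. Suppose that its pole divisor $E$ avoids the nodes and that $H^1(X_0,\cO(E))=0$. Then for small $\varepsilon>0$ the divisor $E$ is a non-special fibre of a separating morphism on $X_\varepsilon$.
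\end{enumerate}
\end{Lem}

\begin{proof}
a) By Montel's theorem a subsequence converges, and the limit extends over the punctures because it is bounded. On a tube, the mean values of $f_\nu$ over $|u|=\delta$ and $|v|=\delta$ coincide. So the limit has the same value at both branches of the node. It does not take a unimodular value, by the maximum principle, connectedness and the normalization.

b) By cohomology and base change, $E$ stays non-special and $f$ extends to a holomorphic family $f_\varepsilon\in H^0(X_\varepsilon,\cO(E))$. For real $\varepsilon$ we make $f_\varepsilon$ real by averaging it with its conjugate. The poles of $f$ are simple and real, with negative residues in coordinates mapping the half to $\HH$. For small $\varepsilon$ the same holds for $f_\varepsilon$. The minimum principle gives $\im f_\varepsilon>0$ on $\Omega_\varepsilon$, so $f_\varepsilon$ is separating.
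\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orthant}]
By \cite{Cop} there is a curve $C_i$ of type $(2m_i-2,1)$ with no separating morphism of degree less than $m_i$. Join $C_1,\dots,C_r$ in a chain by pairs of conjugate nodes. The smoothings $X_\varepsilon$ have type $(g,r)$. Suppose that for arbitrarily small $\varepsilon$ there is a $d\in\Sep(X_\varepsilon)$ with $d_i<m_i$. After normalizing by automorphisms of $\DD$, Lemmas \ref{lem:smooth} a) and \ref{lem:collar} give a separating morphism of degree less than $m_i$ on $C_i$. This is impossible. So for small $\varepsilon$ the curve $X=X_\varepsilon$ satisfies $\Sep(X)\subset m+\Z_{\geq0}^r$.

For the other inclusion let $b\in\Z_{\geq0}^r$ and $z\in\Omega$. Choose effective divisors $B_\nu$ on $\Omega$ converging in $Y$ to $\sum b_iy_i$. Lemmas \ref{lem:degree} and \ref{lem:abel} give effective divisors $E_\nu$ on $\Omega$, of degree at most $p+r-1$, such that $z+B_\nu+E_\nu$ is the zero divisor of a proper map. We may assume that these maps all have the same degree partition $d$ and that $E_\nu$ converges to a divisor $E$ on $Y$. Then $\Phi(z+E)=(0,d-b)$. By Lemma \ref{lem:abel}, the part of $z+E$ in $\Omega$ is the zero divisor of a proper map, so its degree is at least $|m|=p+r$. It is therefore all of $z+E$, and its degree partition is $m$. Thus $m+b=d\in\Sep(X)$.
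\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} a) and b)]
Theorem \ref{thm:orthant}, applied to $m=(1,\dots,1)+p\ee_i$ for each $i$, shows that $\Hyp_{g,r}\subset\Sep_{g,r}\subset(\N_{\geq p+1})^r$. Corollary \ref{cor:orthant} now gives a). Together with Theorem \ref{thm:large} c), it also gives b) for vectors with $|d|\geq g+3$.

Let $d\in(\N_{\geq p+1})^r$ with $|d|\leq g+2$. Then $p(r-2)\leq1$. If $p=0$, then $d\notin\Hyp_{g,r}$ by \cite[Theorem 1.7]{KS}. If $r\leq2$, then the hyperelliptic curve $y^2=x^{2g+2}+1$ has type $(g,r)$. Its very ample line bundles are non-special, so they have degree at least $g+3$ by \cite[Proposition IV.6.1]{Har}. Again $d\notin\Hyp_{g,r}$.

There remains the case $(g,r)=(4,3)$ and $d=(2,2,2)$. Let $X$ be any curve of this type. By Stokes' theorem there is a two-dimensional subspace of $V$ whose elements have integral zero over each $X_i$. A non-zero element changes sign at least twice on each $X_i$. Hence its six zeros are real and simple, with two on each component. The pencil has no base point, since some member would vanish twice there. So it defines a separating morphism with degree partition $(2,2,2)$. If $X$ were hyperelliptic, this morphism would factor through a separating morphism of degree $2<r$. Thus the canonical bundle is very ample and $(2,2,2)\in\Hyp(X)$.
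\end{proof}

\section{Curves with connected real part}

In this section $r=1$ and $g=2p\geq2$. Below degree $g$ we need a finer estimate of $\dim Z_k$ in order to apply Proposition \ref{prop:key}. It uses an inequality of Accola, Griffiths and Harris (see \cite{EH}), whose proof we recall.

\begin{Lem}\label{lem:agh}
Let $L$ be a special base point free line bundle of degree $k$ with $h^0(L)=m+1\geq2$. If $m=1$, or if $|L|$ is birational onto its image, then $\dim_LW^m_k\leq h^0(L^2)-3m$.
\end{Lem}

\begin{proof}
The tangent space of $W^m_k$ at $L$ is the annihilator of the image $M$ of $H^0(L)\otimes H^0(K\otimes L^{-1})\to H^0(K)$ \cite[Proposition IV.4.2]{ACGH}. Let $E$ be a general effective divisor of degree $m-1$. By the general position theorem, $|L(-E)|$ is a base point free pencil, and $h^1(L^2(-E))=h^1(L^2)$. The base point free pencil trick gives a subspace of $M$ of dimension $2h^1(L)-h^1(L^2)$ that vanishes on $E$. Moreover, $E$ imposes $m-1$ conditions on $M$. So the codimension of $M$ is at most $g-2h^1(L)+h^1(L^2)-m+1$. By Riemann--Roch this equals $h^0(L^2)-3m$.
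\end{proof}

\begin{Prop}\label{prop:even}
If $X$ has type $(g,1)$, then every even $n>3g/4$ lies in $\Sep(X)$.
\end{Prop}

\begin{proof}
Suppose that $n\notin\Sep(X)$. Then $n<g$ by Corollary \ref{cor:orthant}. We have $n\geq p+1$ and $2n/3<2n-g$. By Proposition \ref{prop:key}, we reach a contradiction if we cover each $Z_k$ with $k<n$ by countably many semialgebraic sets of dimension at most $\max(2k-g,2n/3)$.

For $D$ in $Z_k$ the bundle $L=\cO(D)$ is special and base point free. Put $h^0(L)=m+1$. Let $\pi\colon X\to X'$ be the map given by $|L|$ onto the normalization of its image, and let $q=\deg\pi$. The part of $Z_k$ where $L^2$ is non-special has dimension at most $2k-g$ by Lemma \ref{lem:rank}. So assume that $L^2$ is special.

\textit{Case 1: $m=1$ or $q=1$.} Fix $m$ and $\ell=h^0(L^2)$, and let $w$ be the dimension of the set of such $L$. Martens' theorem for $L^2$ gives $w\leq2k+2-2\ell$, and Lemma \ref{lem:agh} gives $w\leq\ell-3m$. Hence $3(w+2m)\leq2k+2\leq2n$, and we apply \eqref{eq:count}.

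\textit{Case 2: $m\geq2$ and $q\geq3$.} Up to isomorphism of the target, $X$ has only countably many maps onto curves of positive genus. For each of them, the pullbacks of divisors of degree $k/q$ depend on $2k/q\leq2k/3$ real parameters. Now let $X'$ be rational. Then $k=qm$ and $L$ is the $m$th power of an element of $W^1_q$. The curve $X$ is not hyperelliptic, since otherwise $q=2$. By Martens' theorem and \eqref{eq:count}, the dimension is at most $q-3+2m\leq2qm/3$.

\textit{Case 3: $m\geq2$ and $q=2$.} There are finitely many possibilities for $\pi$, because $X$ has finitely many involutions. The map $\pi$ is real, and the separating morphism given by $D$ factors through it. It follows that $X'$ is dividing and that $\pi^{-1}(X'(\R))=X(\R)$. So $X'$ has some type $(g',1)$, and $2\Sep(X')\subset\Sep(X)$. Thus $n/2\notin\Sep(X')$, and Corollary \ref{cor:orthant} gives $g'>n/2$. The divisor $D$ is pulled back from the set $Z_{k/2}$ of $X'$, which has dimension at most $\max(k/2,k-g')=k/2$.
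\end{proof}

\begin{Bsp}\label{exp:trigonal}
Let $n\leq3g/4$ with $3\nmid n$. We construct a curve of type $(g,1)$ with $n\notin\Sep(X)$. Write $\prod_{j=1}^{p+1}(x-j\varepsilon)=P_1P_2$ with $P_1,P_2$ monic and $\deg P_1=\lfloor p/2\rfloor$. Put $a=\deg P_1P_2^2$ and $b=\deg P_1^2P_2$. Then $a\equiv-b\not\equiv0\pmod3$ and $a>b>3p/2\geq n$. For small $\varepsilon>0$, the normalization $\Omega$ of
\[\{y^3=P_1(x)P_2(x)^2,\ |x|<1\}\]
has one boundary component and genus $p$. Let $X$ be its double, and let $\sigma$ be the real automorphism of order three induced by the covering.

Suppose that for a sequence $\varepsilon\to0$ there is a separating morphism $f$ of degree $n$ on $X$. The real rational function $u=f-f\circ\sigma$ is non-zero because $3\nmid n$. Its degree is at most $2n$, so it has at most $n$ zeros in $\Omega$. Its trace under $\sigma$ is zero, so on $\Omega$ we have
\[u=A(x)\,y+B(x)\,y^2/P_2(x)\]
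with $A,B$ holomorphic on $\DD$. The two summands are linear combinations of the $f\circ\sigma^j$, and their cubes are invariant under $\sigma$. Hence $A^3$ and $B^3$ are rational functions of $x$ whose degrees are bounded independently of $\varepsilon$.

Scale $u$ so that the maximum of $|A|+|B|$ on $|x|\leq1/2$ is $1$. Write the denominators of $A^3$ and $B^3$ as $\prod(1-c_jx)$ with $|c_j|\leq1$. The numerators then have bounded coefficients. So a subsequence of $(A,B)$ converges on $\DD$ to some $(A_0,B_0)\neq(0,0)$. Away from $x=0$, in a suitable coordinate with $x=t^3$, the functions $u$ converge to $A_0(t^3)t^a+B_0(t^3)t^b$. This limit is non-zero because $a\not\equiv b\pmod 3$, and it vanishes to order at least $b$ at $t=0$. By the argument principle on a small fixed circle, $u$ has at least $b>n$ zeros in $\Omega$ for small $\varepsilon$. This is a contradiction.
\end{Bsp}

\begin{proof}[Proof of Theorem \ref{thm:main} c)]
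The first claim is Corollary \ref{cor:orthant} together with Proposition \ref{prop:even}. Any other element is even by \eqref{eq:hyperell}, divisible by $3$ by Example \ref{exp:trigonal}, and greater than $p$ by Theorem \ref{thm:orthant}.
\end{proof}

\begin{frag}
Which multiples of $6$ in $(g/2,3g/4]$ lie in $\Sep_{g,1}$?
\end{frag}

\section{Semigroups of prescribed shape}

Let $S\subset\N^{r-1}$ be non-empty and upward closed. By Dickson's lemma it has finitely many minimal elements $m^1,\dots,m^s$. For each $m\in\N$ choose a Blaschke product $b_m$ of degree $m$ with $b_m(1)=b_m'(1)=1$, for example the $m$th power of a suitable automorphism of $\DD$. For $1\leq i<r$ put
\[\varphi_i=(b_{m^1_i},\dots,b_{m^s_i})\colon\DD\to\DD^s.\]
We will connect these discs by a surface on which bounded holomorphic functions almost come from the polydisc. The obstruction is then provided by the following lemma.

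\begin{Lem}\label{lem:polydisc}
Let $\emptyset\neq I\subset\{1,\dots,r-1\}$. Let $F\colon\DD^s\to\DD$ be holomorphic, and suppose that $F\circ\varphi_i$ is a finite Blaschke product for all $i\in I$. Then there is a $j$ such that $\deg(F\circ\varphi_i)\geq m^j_i$ for all $i\in I$.
\end{Lem}

\begin{proof}
Fix $i\in I$ and a point $\tau$ of the unit circle. Let $\varphi_{ij}$ be the components of $\varphi_i$, and put $B=F\circ\varphi_i$, $\xi_j=\varphi_{ij}(\tau)$ and $v_j=|\varphi_{ij}'(\tau)|>0$. For $y>0$ define maps $\HH^s\to\HH$ by
\[H(w)=\mathrm i\bigl(1-\overline{B(\tau)}F(\xi_1e^{\mathrm iw_1},\dots,\xi_se^{\mathrm iw_s})\bigr),\qquad H_y(w)=H(yw)/y.\]
We can write $\varphi_{ij}(\tau e^{-y})=\xi_je^{\mathrm iyw_j(y)}$ with $w(y)\to\mathrm iv$ as $y\to0$. Since $H_y(w(y))\to\mathrm i|B'(\tau)|$, the family $H_y$ is locally bounded as $y\to0$.

For $u\in\R_{>0}^s$, the Julia--Carath\'eodory theorem applied to $\zeta\mapsto H(\zeta u)$ now shows that $H_y(\mathrm iu)$ converges to a point of $\mathrm i\R_{>0}$. By Vitali's theorem, $H_y$ converges locally uniformly to a function $H_0$. This function is homogeneous of degree one and maps $\mathrm i\R_{>0}^s$ to $\mathrm i\R_{>0}$. Its partial derivatives at $\mathrm iv$ are therefore real and not all zero. Differentiating $H_y$ gives
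\begin{equation}\label{eq:limit}
\lim_{y\to0}\ \overline{B(\tau)}\,(z_j\partial_jF)\bigl(\varphi_i(\tau e^{-y})\bigr)=\lim_{y\to0}\partial_jH_y(w(y))=\partial_jH_0(\mathrm iv).
\end{equation}

Thus the meromorphic function $R=\varphi_{ij}\cdot(\partial_jF\circ\varphi_i)/B$ has a real radial limit at every point of the circle. It is bounded near the circle, by the Schwarz--Pick inequality $|\partial_jF|\leq(1-|F|^2)/(1-|z_j|^2)$. Hence $R$ extends by reflection to a rational function without poles on the circle. If $R\neq0$, its divisor has degree at least $2m^j_i-2\deg B$, while this degree must be zero. We conclude that $\deg B\geq m^j_i$ whenever $\partial_jF\circ\varphi_i\neq0$.

Finally, take $\tau=1$ and choose $j$ with $\partial_jH_0(\mathrm iv)\neq0$. At $\tau=1$ we have $\xi=v=(1,\dots,1)$ for every disc $\varphi_{i'}$. So \eqref{eq:limit} remains true, with the same $H$ and the same constant $B(1)$, when $\varphi_i$ is replaced by $\varphi_{i'}$. Hence $\partial_jF\circ\varphi_{i'}\neq0$ for all $i'\in I$.
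\end{proof}

We now approximate the polydisc by nodal surfaces. For $N\geq2$ choose increasing finite sets $Q_N\subset\DD$, with dense union $Q$, such that $\varphi_i(1/k)\in Q_N^s$ for all $i$ and $2\leq k\leq N$. Choose $\rho_N\in(1-1/N,1)$ with $Q_N\subset\rho_N\DD$. Take the following copies of $\DD$, each equipped with a map to $\DD^s$:
\begin{enumerate}[(i)]
\item discs $\Delta_1,\dots,\Delta_{r-1}$, with the maps $\varphi_i$ and distinguished points $1/k$ for $2\leq k\leq N$;
\item a \textit{grid disc} $t\mapsto(q_1,\dots,\rho_Nt,\dots,q_s)$ for every position of the variable and every choice of the other coordinates in $Q_N$, with distinguished points $Q_N/\rho_N$;
\item a \textit{connector} for every $q\in Q_N^s$, with the constant map $q$.
\end{enumerate}
Each distinguished point is mapped to some $q\in Q_N^s$. Glue it to a point of modulus less than $1/N$ on the connector $q$, using a new point every time. This gives a connected nodal surface $\Sigma_N$.

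Let $M=\max_{i,j} m^j_i$. For $d\in\N^{r-1}\smallsetminus S$ the set $I(d)=\{i: d_i<M\}$ is non-empty. There are only finitely many possibilities for $I(d)$ and $(d_i)_{i\in I(d)}$.

\begin{Lem}\label{lem:grid}
For large $N$ there are no $d\in\N^{r-1}\smallsetminus S$ and holomorphic $f\colon\Sigma_N\to\DD$ such that $f|_{\Delta_i}$ is a Blaschke product of degree at most $d_i$ for all $i\in I(d)$.
\end{Lem}

\begin{proof}
Otherwise there are such maps $f_N$ for infinitely many $N$ and a fixed $d$. We may assume that $f_N$ vanishes at $1/2\in\Delta_1$. Pass to a diagonal subsequence that converges on each $\Delta_i$, on each grid disc in the coordinate $\rho_Nt$, and at the centre of each connector $q\in Q^s$. Call the last limit $F(q)$.

By the Schwarz lemma, the values of $f_N$ at the nodes of a connector are within $2/N$ of its value at the centre. Hence, in each variable separately, $F$ is the restriction to $Q$ of a holomorphic function on $\DD$ bounded by one. By Cauchy's estimates, $F$ is Lipschitz on $(Q\cap\rho\DD)^s$ for each $\rho<1$. Its continuous extension to $\DD^s$ is holomorphic in each variable, and hence holomorphic.

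The function $F\circ\varphi_i$ agrees with $\lim f_N|_{\Delta_i}$ at all points $1/k$, and thus everywhere. In particular $F$ has a zero, so $|F|<1$. For $i\in I(d)$, Lemma \ref{lem:collar} shows that $F\circ\varphi_i$ is a Blaschke product of degree at most $d_i$. Lemma \ref{lem:polydisc} gives a $j$ with $d_i\geq m^j_i$ for all $i\in I(d)$. For the other indices we have $d_i\geq M\geq m^j_i$. Thus $d\in S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Fix $N$ as in Lemma \ref{lem:grid}. Call the grid discs and connectors \textit{free}. Order them, and glue the boundary point $1$ of each free disc to the point $-1$ of the next. Let $X_0$ be the double, a nodal curve with rational components. The smoothing $X_\varepsilon$ has $r$ real components: the circles $\partial\Delta_i$ and one circle made from the boundaries of the free discs.

For small $\varepsilon$ we have $\Sep(X_\varepsilon)\subset S\times\N$. Otherwise there would be a sequence $\varepsilon\to0$ of counterexamples, which we may take with $I(d)$ and $(d_i)_{i\in I(d)}$ fixed. Lemmas \ref{lem:smooth} a) and \ref{lem:collar} would then produce a map excluded by Lemma \ref{lem:grid}.

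For the remaining inclusion we use Schur's algorithm. Let $\psi$ be holomorphic on $\DD$ with $\sup|\psi|<1$. Then there are Blaschke products of arbitrarily high degree that agree with $\psi$ on a given finite set and take given unimodular values at $\pm1$. For the empty set, take $t^{2l}$ times a unimodular constant or an automorphism. In general, make $\psi$ vanish at one of the points by an automorphism, divide by the corresponding Blaschke factor, and use induction.

Fix $j$ and consider the $j$th coordinate of the map $\Sigma_N\to\DD^s$. On $\Delta_i$ it is a Blaschke product of degree $m^j_i$. On each free disc, replace it by a Blaschke product with the same values at the interior nodes and the value $1$ at $\pm1$. Choose its degree larger than the number of nodes on the corresponding component of $X_0$. By reflection we obtain a morphism $X_0\to\pp^1$, whose fibre $E$ over $-1$ avoids the nodes.

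A section of $\omega_{X_0}(-E)$ vanishes on the free components for degree reasons. The other components meet only free ones, so on them the section is a holomorphic differential on $\pp^1$ and vanishes too. Thus $H^1(X_0,\cO(E))=0$. After a Cayley transform, Lemma \ref{lem:smooth} b) shows that for small $\varepsilon$ some $(m^j,n_j)$ lies in $\Sep(X_\varepsilon)$ and is realized by a non-special divisor. Its degree is therefore at least $g+1$, where $g$ is the genus of $X_\varepsilon$. By Theorem \ref{thm:large}, the claim holds for $X=X_\varepsilon$ and $k=\max(n_1,\dots,n_s,g+3)$.
\end{proof}

\begin{Bsp}
Let $S\subset\N^2$ have minimal elements $(1,2)$ and $(2,1)$. We obtain a curve with three real components whose hyperbolic semigroup contains $(1,2,n)$ and $(2,1,n)$ for all large $n$, while $(1,1,n)\notin\Sep(X)$ for every $n$. Neither semigroup is an orthant up to finitely many elements.
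\end{Bsp}

\begin{frag}
Which upward closed subsets of $\N^r$ agree with a separating semigroup outside a finite set?
\end{frag}

\begin{thebibliography}{ACGH85}
\bibitem[Ahl50]{Ahl} L.~Ahlfors, \emph{Open Riemann surfaces and extremal problems on compact subregions}, Comment. Math. Helv. 24 (1950), 100--134.
\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.
\bibitem[Cop13]{Cop} M.~Coppens, \emph{The separating gonality of a separating real curve}, Monatsh. Math. 170 (2013), 1--10.
\bibitem[Gab06]{Gab} A.~Gabard, \emph{Sur la repr\'esentation conforme des surfaces de Riemann \`a bord et une caract\'erisation des courbes s\'eparantes}, Comment. Math. Helv. 81 (2006), 945--964.
\bibitem[Har82]{EH} J.~Harris (with D.~Eisenbud), \emph{Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.
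\bibitem[Hart77]{Har} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.
\bibitem[KS20]{KS} M.~Kummer and K.~Shaw, \emph{The separating semigroup of a real curve}, Ann. Fac. Sci. Toulouse Math. (6) 29 (2020), 79--96.
\bibitem[Mag25]{Mag} M.~Magin, \emph{On finiteness properties of the separating semigroup of a real curve}, arXiv:2511.18545.
\bibitem[MaO25]{MaO} M.~Magin and S.~Orevkov, \emph{Separating semigroup of plane quintics}, 2025.
\bibitem[MiO26]{MiO} G.~Mikhalkin and S.~Orevkov, \emph{On elements of degree $g$ in the separating semigroup of a real curve of genus $g$}, arXiv:2610.25483.
\bibitem[Ore19]{Or1} S.~Orevkov, \emph{Separating semigroup of hyperelliptic curves and of genus 3 curves}, arXiv:1712.03851.
\bibitem[Ore25]{Or2} S.~Orevkov, \emph{Separating semigroup of genus 4 curves}, arXiv:2412.02460.
\end{thebibliography}

\end{document}
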